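\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\title[Homology exponents and chromatic complexity]
{Homology exponents and chromatic complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Zp}{{\mathbb Z}_{(p)}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bw}[1]{(B\Z/p)^{\wedge #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
A space has a \emph{homology exponent} at a prime $p$ if the $p$-torsion in
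its integral cohomology is of bounded order. We show that this condition
constrains the homotopy groups at every chromatic height. Let $X$ be a simply
connected space of finite type with a homology exponent, and let $F$ be a
finite spectrum of type $n+1$. If the homotopy groups of $X$ with coefficients
in $F$ vanish in large degrees, then they vanish above a degree which does not
depend on $X$. In that case either $X$ is $p$-locally a $3$-type, or the gaps
in $\pi_*X$ are bounded in terms of $n$ and $p$ alone. No $H$-structure is
needed. For infinite loop spaces of $MU$-modules we obtain the explicit bound
$2(1+p+\dots+p^n)+1$, which Wilson's spaces show to be optimal to within one
degree.
\end{abstract}

\maketitle

\section*{Introduction}
Serre showed in \cite{Serre} that a simply connected finite complex with
non-trivial mod $2$ homology is never a Postnikov piece. McGibbon and
Neisendorfer \cite{MN} deduced from Miller's theorem \cite{Miller} that, at any
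prime $p$ where the homology is non-trivial, infinitely many homotopy groups
even contain $p$-torsion. The finiteness assumption was later relaxed to
conditions on the action of the Steenrod algebra, by Lannes and Schwartz
\cite{LS} and by Dwyer and Wilkerson \cite{DW}. Cl\'ement and Scherer \cite{CS}
proposed a hypothesis of another kind. They only ask for a \emph{homology
exponent}, that is, for a power of $p$ which annihilates the $p$-torsion of
$H^*(X;\Z)$. They proved at the prime $2$ that a simply connected
$H$-Postnikov piece of finite type with a homology exponent is, after
completion, a product of copies of $K(\Z,2)$ and $K(\Z,3)$.

This leaves open what a homology exponent says about a space which does have
infinitely many homotopy groups. One cannot expect torsion in them. Set
$$
\nu(n)=1+p+\dots+p^n .
$$
Wilson \cite{Wilson} proved that the space $\Omega^\infty\Sigma^kBP\langle
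n\rangle$ has torsion free homology, as well as torsion free homotopy, as long
as $k\leq 2\nu(n)$. For $n=0$ the last space in this range is $K(\Z,2)$. This
suggests that the theorem of Cl\'ement and Scherer is the height zero case of a
statement which holds at all heights, and in which Wilson's spaces are
extremal. We prove such a statement for arbitrary simply connected spaces and
at all primes.

If $F$ is a finite $p$-local spectrum of positive type, the groups
$\pi_i(X;F)=[\Sigma^iF,X]$ are defined for large $i$. We say that $X$ has
\emph{complexity at most $n$} if they vanish for all large $i$, for some $F$ of
type $n+1$. This is the unstable counterpart of the fp-type of Mahowald and
Rezk \cite{MR}. The spaces of finite type and complexity $0$ are those which
are $p$-locally Postnikov pieces. The spaces $BO$ and $BU$ have complexity
$1$, those representing $tmf$ have complexity at most $2$, and those
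representing $BP\langle n\rangle$ have complexity $n$. If two spaces in a
fibration have complexity at most $n$, so does the third. Our first result says
that, in the presence of a homology exponent, eventual vanishing sets in at a
universal degree.

\medskip

\noindent{\bf Theorem \ref{t:main}} {\it Let $F$ be a finite $p$-local
spectrum of type $n+1$, $n\geq 0$. There is an integer $c$, depending only on
$F$, such that $\pi_i(X;F)=0$ for all $i\geq c$ and all simply connected spaces
$X$ of finite type which have complexity at most $n$ and a homology exponent.}

\medskip

In other words, such a space is not just eventually $v_n$-periodic, but is so
from a degree known in advance. This yields a form of Serre's theorem with
uniformly bounded gaps.

\medskip

\noindent{\bf Theorem \ref{t:gaps}} {\it For every prime $p$ and every
$n\geq 0$ there is an integer $g$ with the following property. Let $X$ be a
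simply connected space of finite type and complexity at most $n$ which has a
homology exponent. Then either $X_{(p)}$ is a $3$-type with torsion free
homotopy groups, or among any $g$ consecutive homotopy groups of $X_{(p)}$ one
is non-trivial.}

\medskip

In particular a highly connected space with a homology exponent has high
complexity, unless it is $p$-locally contractible. Wilson's examples force
$g\geq 2\nu(n)$ when $n\geq1$. Our constants come from the nilpotence theorem
and are not explicit in general. For $MU$-modules we can compute them, and
Wilson's number appears.

\medskip

\noindent{\bf Theorem \ref{t:wilson}} {\it Let $E$ be a $1$-connected
$p$-local $MU$-module of finite type such that $E/(p,v_1,\dots,v_n)$ has only
finitely many non-trivial homotopy groups. If $\Omega^\infty E$ has a homology
exponent, then these groups lie in degrees at most $2\nu(n)+1$.}

\medskip

The second main theorem of \cite{CS} deals with $H$-spaces whose cohomology is
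finitely generated over the Steenrod algebra. Such a space has an iterated loop
space which is $B\Z/2$-null, by \cite{CCS}. Our method applies to any space
with this property, and here the bound is sharp.

\medskip

\noindent{\bf Theorem \ref{t:BZp}} {\it Let $X$ be a simply connected space of
finite type with a homology exponent, and let $W$ be either $B\Z/p$ or the
Moore space $S^1\cup_pe^2$. If some iterated loop space of $X$ is $W$-null,
then $\Omega^2X$ is $W$-null. Moreover there is a fibration
$K(G,2)\to X\to Y$, where $G$ is a divisible $p$-torsion group and $\Omega Y$
is $W$-null.}

\medskip

As in \cite{CS}, we find torsion of unbounded order by extending a transverse
class from an Eilenberg-Mac\,Lane fibre, an idea which goes back to Browder
\cite{Browder}. The fibre is now supplied by Bousfield's nullification tower
\cite{Bousfield}, and the cohomology of the base is unknown. We avoid computing
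it by testing against elementary abelian groups. Lannes' theory was used in a
related way for Postnikov pieces by Grodal \cite{Grodal}. The problem is thereby
reduced to the vanishing of the toral class $S^d\to\Bw d$ in the base. This
is the class of the Conner-Floyd conjecture \cite{CF}, \cite{RW}, and the
nilpotence theorem shows that, for large $d$, it factors through a complex of
any prescribed type.

\section{Transverse elements}
\label{s:transverse}

This section fixes the notation and recalls how torsion of unbounded order is
detected in mod $p$ cohomology.

\begin{notation}
The prime $p$ is arbitrary. We write $H^*X$ for $H^*(X;\F_p)$, and $V$ always
denotes an elementary abelian $p$-group. A simply connected space is of
\emph{finite type} if its homotopy groups are all finitely generated over $\Z$,
or all finitely generated over $\Zp$. Homology exponents are taken at $p$, and
a class in $H^*X$ is \emph{integral} if it lifts to $H^*(X;\Zp)$. The Bockstein
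spectral sequence is denoted by $\{E_r,d_r\}$, with $d_1=\beta$. When $p=2$,
the operation $P^1$ stands for $Sq^2$.
\end{notation}

The following is a slight weakening of \cite[Definition~4.1]{CS}.

\begin{definition}
A class $x\in H^*X$ of positive even degree is \emph{transverse} if none of the
powers $x^{p^s}$, $s\geq 0$, is integral.
\end{definition}

The $p$-th power of a transverse class is transverse. If $f^*y$ is transverse
for some map $f$, then so is $y$.

\begin{lemma}
\label{l:torsion}
Let $X$ be simply connected of finite type and let $y\in H^kX$ be transverse.
Then $H^{kp^s+1}(X;\Zp)$ contains an element of order $p^{s+1}$ for every
$s\geq0$. In particular $X$ has no homology exponent.
\end{lemma}

\begin{proof}
The differentials $d_r$ are derivations and $k$ is even, so that $y^{p^s}$
survives to $E_{s+1}$. As it is not integral, it supports a non-trivial
differential $d_r$ with $r\geq s+1$. This detects a summand $\Z/p^r$ in degree
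$kp^s+1$.
\end{proof}

Our supply of transverse classes is classical.

\begin{proposition}
\label{p:EML}
The following classes are transverse:
\begin{itemize}
\item[(1)] the primitive classes $x\in H^*K(\Z/p,j)$, $j\geq2$, of even degree
with $\beta x\neq0$;
\item[(2)] the fundamental class of $K(\Z/p^a,2)$, $a\geq1$.
\end{itemize}
\end{proposition}

\begin{proof}
For $p=2$, part (1) is \cite[Theorem~4.2]{CS}. Let $p$ be odd. By Cartan's
computation \cite{Cartan}, $H^*K(\Z/p,j)$ is free as a graded commutative
algebra on primitive generators which come in pairs $(y,\beta y)$. The class
$x$ is the sum of a linear combination of generators and of a $p$-th power.
Since $\beta x\neq0$, we can change generators so that $(x,\beta x)$ is one of
the pairs. The pairs with $y$ of odd degree contribute nothing to $E_2$. For
the others we have Browder's formula $d_{s+1}(y^{p^s})=y^{p^s-1}\beta y$
\cite[Section~5]{Browder}. By induction, $E_{s+1}$ is the tensor product of the
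algebras $\F_p[y^{p^s}]\otimes\Lambda(y^{p^s-1}\beta y)$. Hence
$d_{s+1}(x^{p^s})\neq0$ for all $s$.

For (2), there is a map $\C P^\infty\to K(\Z/p^a,2)$ under which all powers of
the fundamental class pull back non-trivially. On the other hand integral
classes of positive degree pull back to zero, because they lift to torsion
classes.
\end{proof}

\section{A transverse element which needs many variables}
\label{s:variables}

We single out one transverse class in $K(\Z/p,j)$, for each $j\geq3$. Its
feature is that it vanishes on all classes of elementary abelian groups which
involve few variables at a time. Products of Milnor primitives play a similar
role in Tamanoi's work \cite{Tamanoi}.

\begin{notation}
The cohomology of $B(\Z/p)^m$ has a basis of \emph{monomials} $t^Eu_I$. Here
$u_a$ has degree one, $t_a=\beta u_a$, the sequence $E$ is a multi-index, and
$u_I$ is the product of the $u_a$ for $a$ in a subset $I\subset\{1,\dots,m\}$.
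This holds also for $p=2$, where $t_a=u_a^2$. A monomial \emph{involves} the
coordinate $a$ if $u_a$ or $t_a$ occurs in it. The Milnor primitives $Q_i$ are
anticommuting derivations of square zero, with $Q_0=\beta$, $Q_it_a=0$, and
$Q_iu_a=t_a^{p^i}$.

For $j\geq3$, let $\iota_j$ be the fundamental class of $K(\Z/p,j)$ and set
$$
\theta_j=P^1Q_2Q_3\cdots Q_{j-2},\qquad x_j=\theta_j\beta\iota_j .
$$
The operation $\theta_j$ contains $j-3$ Milnor primitives, so that
$\theta_3=P^1$.
\end{notation}

\begin{lemma}
\label{l:xj}
The class $x_j$ is primitive and transverse.
\end{lemma}

\begin{proof}
It is primitive because it is obtained from $\iota_j$ by a stable operation.
Its degree is congruent to $(j+1)+(j-3)$ modulo $2$, hence even. Since
$Q_1=P^1\beta-\beta P^1$ and $\beta Q_2\cdots Q_{j-2}\beta=0$, we have
$$
\beta x_j=\pm Q_0Q_1\cdots Q_{j-2}\iota_j .
$$
Apply this product of $j-1$ primitives to $u_1\cdots u_j$. The coefficient of
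$u_j$ in the result is, up to sign, the determinant of the matrix
$(t_a^{p^i})$, where $1\leq a\leq j-1$ and $0\leq i\leq j-2$. This determinant
is not zero. Thus $\beta x_j\neq0$ and Proposition~\ref{p:EML} applies.
\end{proof}

\begin{definition}
A class $\gamma\in H^*BV$ has \emph{width at most $w$} if, for every
homomorphism $(\Z/p)^m\to V$, each monomial which occurs in the pull-back of
$\gamma$ involves at most $w$ coordinates.
\end{definition}

\begin{lemma}
\label{l:width}
If $\gamma\in H^{j+1}BV$ has width at most $j-2$, then $\theta_j\gamma=0$.
\end{lemma}

\begin{proof}
Choose a basis of $V$. The product $D=Q_2\cdots Q_{j-2}$ annihilates all
monomials $t^Eu_I$ with $|I|<j-3$. In degree $j+1$ the remaining ones have
$|I|=j+1$, $j-1$, or $j-3$. Those of the first two kinds do not occur in
$\gamma$, by the assumption on the width.

Those of the third kind have the form $t_at_bu_I$. Pull $\gamma$ back along the
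sum $V\times V\times V\to V$. This replaces $u_c$ by $u_c+u_c'+u_c''$ and $t_c$
by $t_c+t_c'+t_c''$. The monomial $t_a't_b''u_I$ involves $j-1$ coordinates, so
its coefficient in the pull-back is zero. This coefficient is that of
$t_at_bu_I$ in $\gamma$ if $a\neq b$, and twice that coefficient if $a=b$.
Hence $D\gamma=0$ when $p$ is odd.

When $p=2$ we are left with the monomials $t_a^2u_I$, where $|I|=j-3$. The
class $Du_I$ is a polynomial in the $t_c^4$. Therefore
$D(t_a^2u_I)=t_a^2Du_I$ is a fourth power, and it is annihilated by $Sq^2$.
\end{proof}

\section{Eilenberg-Mac\,Lane fibres}
\label{s:fibres}

Throughout this section we consider a fibration
\begin{equation}
\label{e:fib}
K(G,j)\longrightarrow X\longrightarrow Y
\end{equation}
where $j\geq2$, the space $X$ is simply connected of finite type, and $G$ is a
non-trivial $p$-torsion abelian group. We make no finiteness assumption on $G$
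or $Y$. The base is simply connected, so the fibration is principal, with
$k$-invariant $k\in H^{j+1}(Y;G)$. We look for conditions on $Y$ which force
$X$ to carry a transverse class. Two facts about elementary abelian groups are
needed.

\begin{theorem}
\label{t:lannes}
\begin{itemize}
\item[(1)] {\rm (Lannes \cite{Lannes})} If $Z$ is simply connected of finite
type, then $[BV,Z]$ is in bijection with the set of morphisms of unstable
algebras $H^*Z\to H^*BV$.
\item[(2)] {\rm (Henn-Lannes-Schwartz \cite[Part~II]{HLS})} An element of even
degree in an unstable algebra is nilpotent if it is sent to zero by every
morphism of unstable algebras to $H^*BV$, for every $V$. \hfill{\qed}
\end{itemize}
\end{theorem}

The next lemma replaces the analysis of the Serre spectral sequence.

\begin{lemma}
\label{l:extension}
Let $A$ be a finite subgroup of $G$, let $f$ be the composite
$K(A,j)\to K(G,j)\to X$, and let $x\in H^*K(A,j)$ be primitive and transverse.
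Assume that $\alpha^*x=0$ for every map $\alpha:BV\to K(A,j)$ such that
$f\alpha$ is null-homotopic. Then $H^*X$ contains a transverse class.
\end{lemma}

\begin{proof}
Write $H=H^*K(A,j)$ and let $R\subset H$ be the image of $f^*$. As the
fibration is principal, $K(A,j)$ acts on $X$ with orbit map $f$. Thus the
coproduct maps $R$ into $H\otimes R$. Since $H$ is cocommutative, $R$ is a
sub-Hopf algebra. It is closed under Steenrod operations, so that the quotient
Hopf algebra $H/\!/R$ is an unstable algebra.

By Theorem~\ref{t:lannes}\,(1), a morphism $H/\!/R\to H^*BV$ is induced by a map
$\alpha:BV\to K(A,j)$. The composite $f\alpha$ is trivial in cohomology, hence
null-homotopic by the same theorem. Therefore all these morphisms send $x$ to
zero. By part (2), some power $x^{p^s}$ vanishes in $H/\!/R$. This power is
primitive, and the sequence of primitives $0\to PR\to PH\to P(H/\!/R)$ is exact
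\cite[Section~4]{MM}. So $x^{p^s}=f^*y$ for some $y\in H^*X$, and $y$ is
transverse.
\end{proof}

\begin{notation}
Let $M=S^1\cup_pe^2$ and let $\sigma:M\to B\Z/p$ be the inclusion of the
$2$-skeleton. The \emph{toral class} $\tau_d:S^d\to\Bw d$ is the inclusion of
the bottom cell, with $\tau_0$ the identity of $S^0$. It is the $d$-th smash
power of $\tau_1$.
\end{notation}

All our theorems rest on the following criterion.

\begin{proposition}
\label{p:key}
Let $j\geq3$ and assume that the base of \eqref{e:fib} satisfies the following
two conditions.
\begin{itemize}
\item[(a)] Every map $\Sigma\Bw j\to Y$ becomes null-homotopic when composed
with $\Sigma\tau_j$.
\item[(b)] Every map $\Sigma\Bw{(j-1)}\to Y$ becomes null-homotopic when
composed with $\Sigma(\sigma\wedge\sigma\wedge\tau_{j-3})$.
\end{itemize}
Then $H^*X$ contains a transverse class, and $X$ has no homology exponent.
\end{proposition}

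\begin{proof}
We show first that, for $e=j$ and $e=j-1$, every map $\Sigma\Bw e\to Y$ is zero
on $H_{j+1}(-;\Z)$. For $e=j$ this group is generated by the bottom cell and
(a) applies. The $j$-cells of $\Bw{(j-1)}$ are obtained by choosing the
$2$-cell in one factor and the $1$-cell in all others. Suitably oriented, they
all have the same non-zero boundary, so the $j$-cycles are generated by
differences of two such cells. Up to a permutation of the factors, each
difference comes from a cycle of $M\wedge M\wedge S^{j-3}$. We conclude by (b).

Choose a subgroup $A\cong\Z/p$ of $G$ and a homomorphism $\lambda:G\to\Q/\Z$
which restricts to the standard inclusion on $A$. We apply
Lemma~\ref{l:extension} to the class $x_j$ of Lemma~\ref{l:xj}. Let
$\alpha\in H^jB(\Z/p)^m$ be such that $f\alpha$ is null-homotopic. Then the image
of $\alpha$ in $H^j(B(\Z/p)^m;G)$ lifts to $\Omega Y$. In other words its
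suspension is the pull-back of $k$ along some map $\Sigma B(\Z/p)^m\to Y$.

The space $\Sigma B(\Z/p)^m$ is the wedge of the $\Sigma\Bw S$, where $S$ runs
over the non-empty sets of coordinates. Cohomology classes split accordingly,
and with coefficients in $\F_p$ the $S$-component consists of the monomials which
involve exactly the coordinates in $S$. A class with coefficients in $\Q/\Z$ is
determined by its values on integral homology. By the first paragraph, the
$S$-component of $\lambda_*\alpha$ therefore vanishes when $S$ has $j-1$ or $j$
elements. It vanishes for larger $S$ by connectivity. Now $\beta\alpha$ is the
mod $p$ reduction of the image of $\lambda_*\alpha$ under the connecting map
$H^j(-;\Q/\Z)\to H^{j+1}(-;\Z)$. So no monomial of $\beta\alpha$ involves more
than $j-2$ coordinates.

The same argument applies to the pull-back of $\alpha$ along any homomorphism.
Hence $\beta\alpha$ has width at most $j-2$, and
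$\alpha^*x_j=\theta_j\beta\alpha=0$ by Lemma~\ref{l:width}.
Lemmas~\ref{l:extension} and~\ref{l:torsion} finish the proof.
\end{proof}

In degree $2$ the example of $K(\Z/p^\infty,2)$, which is mod $p$ equivalent to
$K(\Z,3)$, shows that divisible groups must be set aside.

\begin{proposition}
\label{p:degree2}
Let $j=2$ and assume that $\map_*(\Sigma B\Z/p,Y)$ is contractible. If $G$ is
not divisible, then $H^*X$ contains a transverse class.
\end{proposition}

\begin{proof}
A $p$-torsion abelian group which is not divisible has a direct summand
$A\cong\Z/p^a$ with $a\geq1$. Let $\alpha:BV\to K(A,2)$ be such that $f\alpha$ is
null-homotopic. The composite $BV\to K(G,2)$ lifts to $\Omega Y$. All maps
$\Sigma BV\to Y$ are null-homotopic, by the wedge decomposition used above. Since
$A$ is a direct summand, $\alpha$ itself is null-homotopic.
Lemma~\ref{l:extension} applies to the fundamental class, which is transverse by
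Proposition~\ref{p:EML}.
\end{proof}

\section{Nullification towers}
\label{s:towers}

We now produce fibrations to which the criterion applies. Recall that a
connected space $X$ is \emph{$W$-null} if $\map_*(W,X)$ is weakly contractible,
and that $X\to P_WX$ denotes the universal map to a $W$-null space. The loop
space $\Omega^iX$ is $W$-null, in the sense that $\map_*(W,\Omega^iX)$ is weakly
contractible, precisely when $X$ is $\Sigma^iW$-null.

\begin{theorem} {\rm (Bousfield, \cite[Theorem~7.2]{Bousfield})}
\label{t:bousfield}
Let $d\geq1$ and let $W$ be a $(d-1)$-connected space whose reduced integral
homology is $p$-torsion, with $H^dW\neq0$. For any connected space $X$ and any
$i\geq1$, the homotopy fibre of $P_{\Sigma^{i+1}W}X\to P_{\Sigma^iW}X$ is a
$K(G,d+i)$, where $G$ is a $p$-torsion group. \hfill{\qed}
\end{theorem}

\begin{definition}
Let $d\geq1$. A $(d-1)$-connected space $W$ is \emph{toral of rank $d$} if its
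reduced integral homology is $p$-torsion and the toral class $\tau_d$ factors
through $W$ up to homotopy.
\end{definition}

Such a space satisfies the assumptions of Bousfield's theorem. The spaces $M$
and $B\Z/p$ are toral of rank one, and smash products of toral spaces are toral.

\begin{theorem}
\label{t:toral}
Let $W$ be a toral space and let $X$ be a simply connected space of finite type
with a homology exponent. If some iterated loop space of $X$ is $W$-null, then
$\Omega^3X$ is $W$-null.
\end{theorem}

\begin{proof}
Let $d$ be the rank of $W$. If the conclusion fails, there is an $i\geq3$ such
that $X$ is $\Sigma^{i+1}W$-null, but not $\Sigma^iW$-null. Set
$Y=P_{\Sigma^iW}X$ and $j=d+i$. Theorem~\ref{t:bousfield} gives a fibration
\eqref{e:fib}, in which $G\neq0$ because $X\to Y$ is not an equivalence.

We check the conditions of Proposition~\ref{p:key}. The map $\Sigma\tau_j$
factors through $\Sigma^{i+1}W$, which gives (a). As $j-3\geq d$, the map
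$\Sigma(\sigma\wedge\sigma\wedge\tau_{j-3})$ factors through
$M\wedge M\wedge\Sigma^{i-2}W$. Apart from the base point, the cells of
$M\wedge M$ have dimension at least $2$. This space is therefore built from
copies of $\Sigma^lW$ with $l\geq i$, and every map from it to $Y$ is
null-homotopic. This gives (b). Hence $X$ has no homology exponent, a
contradiction.
\end{proof}

For the two basic toral spaces one loop can be saved.

\begin{theorem}
\label{t:BZp}
Let $X$ be a simply connected space of finite type with a homology exponent, and
let $W$ be either $B\Z/p$ or the Moore space $S^1\cup_pe^2$. If some iterated
loop space of $X$ is $W$-null, then $\Omega^2X$ is $W$-null. Moreover there is a
fibration $K(G,2)\to X\to Y$, where $G$ is a divisible $p$-torsion group and
$\Omega Y$ is $W$-null.
\end{theorem}

\begin{proof}
We repeat the previous proof with $d=1$, $i\geq2$, and $j=i+1\geq 3$. Condition
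(a) holds as before. This time $\sigma$ itself factors through $W$, so that
$\Sigma(\sigma\wedge\sigma\wedge\tau_{j-3})$ factors through
$M\wedge\Sigma^{i-1}W$. This space is built from $\Sigma^iW$ and
$\Sigma^{i+1}W$, and (b) follows. Thus $X$ is $\Sigma^2W$-null.

Theorem~\ref{t:bousfield} now gives a fibration $K(G,2)\to X\to Y=P_{\Sigma W}X$.
In both cases $Y$ is $\Sigma B\Z/p$-null, since $B\Z/p$ is built from the Moore
spaces $\Sigma^{2l}M$, $l\geq0$. By Proposition~\ref{p:degree2}, the group $G$ is
divisible.
\end{proof}

The case of the Moore space will start an induction in the next section.

\begin{corollary}
\label{c:height0}
Let $X$ be a simply connected space of finite type with a homology exponent. If
$[\Sigma^iM,X]=0$ for all large $i$, then $X_{(p)}$ is a $3$-type with torsion
free homotopy groups.
\end{corollary}

\begin{proof}
For a simply connected space $Z$ and $i\geq1$ there is an exact sequence
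$$
0\to\pi_{i+2}Z\otimes\Z/p\to[\Sigma^iM,Z]\to\Hom(\Z/p,\pi_{i+1}Z)\to0 .
$$
By Theorem~\ref{t:BZp} the middle term vanishes for $Z=X$ and $i\geq2$. As $X$ is
of finite type, $\pi_lX_{(p)}=0$ for $l\geq4$, and $\pi_3X$ has no $p$-torsion.
The middle term vanishes also for $Z=Y$ and $i=1$, so that $\pi_2Y$ has no
$p$-torsion. The $p$-torsion subgroup of $\pi_2X$ is then a quotient of $G$. It
is finite and divisible, hence trivial.
\end{proof}

\section{Spaces of finite complexity}
\label{s:complexity}

To reach higher heights we need finite toral complexes of every type. We use the
nilpotence, thick subcategory, and periodicity theorems of Hopkins and Smith
\cite{HS}. Recall that a finite $p$-local spectrum has \emph{type} $n+1$ if it is
$K(h)$-acyclic exactly for $h\leq n$.

For $n\geq0$ such a spectrum $F$ has finite homology. By Freudenthal's theorem,
$\Sigma^iF$ is the suspension spectrum of a well-defined finite complex for all
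large $i$. Any finite collection of maps, homotopies, and cofibre sequences
between such spectra can be realized in the same way. This is the meaning of
$\pi_i(X;F)=[\Sigma^iF,X]$, and we only consider these groups in the range where
they are defined. The next lemma shows in particular that the notion of
complexity does not depend on the choice of $F$.

\begin{lemma}
\label{l:thick}
Let $F$ and $F'$ be of type $n+1$. There is an integer $a$ such that, for every
space $X$ and every $c$, the vanishing of $\pi_i(X;F)$ for all $i\geq c$ implies
the vanishing of $\pi_i(X;F')$ for all $i\geq c+a$.
\end{lemma}

\begin{proof}
Fix $F$. The finite torsion spectra $F'$ for which such an $a$ exists form a
class which contains $F$ and is closed under suspension, desuspension, cofibres,
and retracts. By the thick subcategory theorem it contains all spectra of type
$n+1$.
\end{proof}

\begin{proposition}
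\label{p:toral}
For every $n\geq0$ there is a finite toral complex of type $n+1$.
\end{proposition}

\begin{proof}
Let $T=\Sigma^{-1}\Sigma^\infty B\Z/p$ and let $\eta:S\to T$ be the bottom cell,
where $S$ is the $p$-local sphere spectrum. The space $B\Z/p$ is rationally
trivial, and its Morava $K$-theories $K(h)_*B\Z/p$, $0<h<\infty$, are
concentrated in even degrees \cite{RW}. Hence $K(h)_*\eta=0$ for all finite $h$.

Let $L_n^f$ be the finite localization away from the spectra of type $n+1$. The
spectrum $L_n^fS$ is $K(h)$-acyclic for $n<h\leq\infty$. Therefore the composite
$$
S\xrightarrow{\ \eta\ }T\longrightarrow L_n^fS\wedge T
$$
is zero in $K(h)$-homology for all $0\leq h\leq\infty$. By the nilpotence theorem
\cite[Theorem~3]{HS}, one of its smash powers is null. Since
$L_n^fS\wedge L_n^fS\simeq L_n^fS$, this means that $\eta^{\wedge e}$ becomes
null in $L_n^fS\wedge T^{\wedge e}$ for some $e\geq1$.

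The fibre of $S\to L_n^fS$ is a sequential colimit of generalized Moore spectra
of type $n+1$, each of which has its top cell in dimension $0$ and maps to $S$ by
the projection on this cell; see for instance \cite[Section~3]{BHHM}. So
$\eta^{\wedge e}$ lifts to $N\wedge T^{\wedge e}$ for one of these spectra $N$.
Let $F$ be the Spanier-Whitehead dual of $N$. It is $(-1)$-connected and of type
$n+1$, and by duality $\eta^{\wedge e}$ factors as $S\to F\to T^{\wedge e}$.

For $d\geq e$, smash the last map with $\eta^{\wedge(d-e)}$ and suspend $d$
times. We obtain a stable factorization
$$
S^d\longrightarrow\Sigma^dF\longrightarrow\Sigma^\infty\Bw d
$$
of $\tau_d$. The space $\Bw d$ is $(d-1)$-connected, while the cells of
$\Sigma^dF$ lie in dimensions $d$ to $d+\dim F$. For large $d$, Freudenthal's
theorem realizes this factorization by maps of spaces.
\end{proof}

We can now prove the main result.

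\begin{theorem}
\label{t:main}
Let $F$ be a finite $p$-local spectrum of type $n+1$, $n\geq 0$. There is an
integer $c$, depending only on $F$, such that $\pi_i(X;F)=0$ for all $i\geq c$
and all simply connected spaces $X$ of finite type which have complexity at most
$n$ and a homology exponent.
\end{theorem}

\begin{proof}
Fix a finite toral complex $W$ of type $n+1$. By Lemma~\ref{l:thick}, the groups
$[\Sigma^iW,X]$ vanish for large $i$, which means that some iterated loop space
of $X$ is $W$-null. By Theorem~\ref{t:toral} they vanish for all $i\geq3$.
Lemma~\ref{l:thick} converts this into a bound for $F$ which does not depend on
$X$.
\end{proof}

\begin{theorem}
\label{t:gaps}
For every prime $p$ and every $n\geq 0$ there is an integer $g$ with the
following property. Let $X$ be a simply connected space of finite type and
complexity at most $n$ which has a homology exponent. Then either $X_{(p)}$ is a
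$3$-type with torsion free homotopy groups, or among any $g$ consecutive homotopy
groups of $X_{(p)}$ one is non-trivial.
\end{theorem}

\begin{proof}
Let $F_1$ be the mod $p$ Moore spectrum, with bottom cell in dimension $0$. For
$1\leq h\leq n$, choose a $v_h$-self map $v:\Sigma^{e_h}F_h\to F_h$ with $e_h>0$,
and let $F_{h+1}$ be its cofibre. Then $F_h$ has type $h$, and the dimension $D$
of $F_{n+1}$ satisfies $D\geq e_h+\dim F_h$ for all $h\leq n$. Choose $c$ so large
that Theorem~\ref{t:main} holds with this constant for $F_1,\dots,F_{n+1}$, and
that the cofibre sequences are realized by spaces after $c$ suspensions. Set
$g=c+D+1$.

Assume that $g$ consecutive homotopy groups of $X_{(p)}$ vanish. There is then an
integer $N\geq c$ such that $\pi_iX_{(p)}=0$ for $N\leq i\leq N+D$. By obstruction
theory,
\begin{equation}
\label{e:window}
\pi_i(X;F_h)=0\qquad\text{for }N\leq i\leq N+e_h\text{ and }1\leq h\leq n.
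\end{equation}
Suppose that $X$ has complexity at most $h$, where $1\leq h\leq n$. By
Theorem~\ref{t:main}, the last group in the exact sequence
$$
\pi_i(X;F_h)\xrightarrow{\ v^*\ }\pi_{i+e_h}(X;F_h)\longrightarrow
\pi_{i-1}(X;F_{h+1})
$$
vanishes for $i>c$. So $v^*$ is onto for $i>c$, and \eqref{e:window} implies that
$\pi_i(X;F_h)=0$ for all $i\geq N$. Thus $X$ has complexity at most $h-1$. By
descending induction $X$ has complexity $0$, and Corollary~\ref{c:height0}
applies.
\end{proof}

We may assume that $g\geq3$. Applying the theorem to the first $g$ homotopy
groups, we obtain a bound on the connectivity.

\begin{corollary}
\label{c:connectivity}
A $g$-connected space of finite type and complexity at most $n$ has no homology
exponent, unless it is $p$-locally contractible. \hfill{\qed}
\end{corollary}

Complexity is unchanged by passing to a connected cover or to a delooping. The
corollary thus applies to all $g$-connected covers and deloopings of finite type
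of any space of complexity at most $n$, with one and the same $g$.

\section{Wilson's bound}
\label{s:wilson}

For $MU$-modules the nilpotence theorem can be replaced by the easy half of the
Conner-Floyd conjecture, and the constants become explicit. In this section $MU$
is localized at $p$.

\begin{notation}
Write $[p](z)=\sum_{i\geq0}a_iz^{i+1}$ for the $p$-series over $MU_*$, and set
$v_k=a_{p^k-1}$, so that $v_0=p$. The $v_k$ form a regular sequence, and $a_i$
lies in the ideal $(v_0,\dots,v_{k-1})$ when $i<p^k-1$. Define the $MU$-module
$$
R_k=MU/v_0\wedge_{MU}\dots\wedge_{MU}MU/v_{k-1},
$$
and let $E/(p,v_1,\dots,v_n)=E\wedge_{MU}R_{n+1}$.
\end{notation}

\begin{lemma}
\label{l:CF}
The map $MU\wedge(\sigma\wedge\tau_n)$ factors, as a map of $MU$-modules, through
$\Sigma^{n+1}R_{n+1}$.
\end{lemma}

\begin{proof}
Let $\eta:S\to T$ be as in the proof of Proposition~\ref{p:toral}. The module
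$MU_*T$ is generated by classes $b_m$ of degree $2m$, with $b_0=\eta$, subject to
the relations $\sum_ia_ib_{m-i}=0$ \cite{CF}. For $m=p^k-1$ this shows that
$v_kb_0$ lies in $(v_0,\dots,v_{k-1})MU_*T$. Multiplication by $v_i$ is null on
$MU/v_i$ \cite[Section~3]{Strickland}, hence also on $R_k$ when $i<k$. It follows
that $1\wedge\eta:R_k\to R_k\wedge T$ is annihilated by $v_k$. It extends
therefore to a map $R_{k+1}\to R_k\wedge T$.

Composing these extensions for $k=n,\dots,1$, we get a map
$R_{n+1}\to R_1\wedge T^{\wedge n}$ whose restriction to $R_1$ is
$1\wedge\eta^{\wedge n}$. Finally $\Sigma R_1=MU\wedge M$, and we compose with
$\sigma$.
\end{proof}

\begin{theorem}
\label{t:wilson}
Let $E$ be a $1$-connected $p$-local $MU$-module of finite type such that
$E/(p,v_1,\dots,v_n)$ has only finitely many non-trivial homotopy groups. If
$\Omega^\infty E$ has a homology exponent, then these groups lie in degrees at
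most $2\nu(n)+1$.
\end{theorem}

\begin{proof}
Write $R=R_{n+1}$, and let $\mathcal F(-,-)$ denote the function spectrum of
$MU$-modules. The cells of $R$ lie in dimensions $0$ to
$$
D=\sum_{k=0}^n(2p^k-1)=2\nu(n)-n-1,
$$
and $\mathcal F(R,E)\simeq\Sigma^{-D}E\wedge_{MU}R$. Let $j$ be the degree of the
highest non-trivial homotopy group of $\mathcal F(R,E)$. We have to prove that
$j\leq n+2$. Assume on the contrary that $j\geq n+3$.

Consider the local cohomology spectrum
$$
\Gamma=\operatorname{hocolim}_s\mathcal F\big(MU/(v_0^s,\dots,v_n^s),E\big).
$$
Its homotopy groups are $p$-torsion, and the natural map $\Gamma\to E$ induces an
equivalence $\mathcal F(R,\Gamma)\simeq\mathcal F(R,E)$ \cite{GM}. Each
$MU/(v_0^s,\dots,v_n^s)$ is an iterated extension of modules $\Sigma^aR$ with
$a\geq0$, so that $\pi_i\Gamma=0$ for $i>j$. The group $G=\pi_j\Gamma$ is
non-trivial, since otherwise $\pi_j\mathcal F(R,\Gamma)$ would vanish. The
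$(j-1)$-connected cover of $\Gamma$ is thus an $MU$-module $\Sigma^jHG$. Let $E'$
be the cofibre of $\Sigma^jHG\to\Gamma\to E$. Then $\mathcal F(R,E')$ is
equivalent to $\mathcal F(R,\Gamma[j-1])$, where $\Gamma[j-1]$ is the Postnikov
section. Hence every module map $\Sigma^iR\to E'$ is null for $i\geq j$.

We apply Proposition~\ref{p:key} to the fibration
$$
K(G,j)\longrightarrow\Omega^\infty E\longrightarrow\Omega^\infty E'.
$$
Maps from a space $Z$ to the base correspond to module maps $MU\wedge Z\to E'$.
By Lemma~\ref{l:CF}, the map $MU\wedge\Sigma\tau_j$ factors through
$\Sigma^{j+1}R$, which gives (a). Since $j-3\geq n$, the same lemma shows that
$MU\wedge\Sigma(\sigma\wedge\sigma\wedge\tau_{j-3})$ factors through
$M\wedge\Sigma^{j-1}R$. This module is built from $\Sigma^jR$ and
$\Sigma^{j+1}R$, which gives (b). So $\Omega^\infty E$ has no homology exponent, a
contradiction.
\end{proof}

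\begin{remark}
If $\pi_kE$ is the lowest non-trivial homotopy group of $E$, then
$\pi_k(E/(p,v_1,\dots,v_n))=\pi_kE/p$ is non-trivial as well. Under the
assumptions of the theorem we have therefore $k\leq2\nu(n)+1$. The module
$E=\Sigma^kBP\langle n\rangle$ has $E/(p,v_1,\dots,v_n)\simeq\Sigma^kH\F_p$, and
for $k=2\nu(n)$ the homology of $\Omega^\infty E$ is torsion free \cite{Wilson}.
So the bound cannot be lowered by more than one, at any prime and any height. For
$n=0$ it is attained by $K(\Z,3)$.
\end{remark}

\section{Comparison with earlier results}
\label{s:compare}

For $H$-spaces at the prime $2$, Corollary~\ref{c:height0} is the simply
connected case of \cite[Theorem~5.2]{CS}, except for the splitting as a product,
which uses the multiplication. In the same way Theorem~\ref{t:BZp} contains the
main step of \cite[Theorem~7.5]{CS}, namely the exclusion of all higher
Eilenberg-Mac\,Lane fibres. Typical spaces covered by the latter result are the
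connected covers of finite $H$-spaces. We can now treat all finite complexes.

\begin{corollary}
Let $Z$ be a simply connected finite complex and let $N\geq4$. If the
$N$-connected cover $Z\langle N\rangle$ has a homology exponent, then $\pi_4Z$ has
no $p$-torsion and $\pi_iZ_{(p)}=0$ for $5\leq i\leq N$.
\end{corollary}

\begin{proof}
Let $Z[N]$ be the Postnikov section. By Miller's theorem \cite{Miller},
$$
\map_*(B\Z/p,Z\langle N\rangle)\simeq\Omega\map_*(B\Z/p,Z[N]).
$$
This space has finitely many non-trivial homotopy groups, so Theorem~\ref{t:BZp}
applies. It shows that $\pi_i\map_*(B\Z/p,Z[N])=0$ for $i\geq3$.

Suppose that $\pi_iZ_{(p)}\neq0$ for some $i$ with $4\leq i\leq N$. Let $m$ be the
largest such $i$, and set $A=\pi_mZ_{(p)}$. The homotopy groups of
$\map_*(B\Z/p,Z[m-1])$ vanish in degrees $\geq m-1$. Hence $\Hom(\Z/p,A)$ embeds
in $\pi_{m-1}$, and $A/p\neq0$ embeds in $\pi_{m-2}$, of $\map_*(B\Z/p,Z[N])$.
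Therefore $m=4$ and $A$ is torsion free.
\end{proof}

\begin{remark}
The homology exponent was only used to exclude transverse classes. By
Lemma~\ref{l:torsion}, all our results remain true under the weaker assumption
that the largest order of a torsion element in $H^N(X;\Zp)$ is $o(N)$. Whenever
one of the conclusions fails, there is an integer $k$ such that elements of order
$p^{s+1}$ occur in degree $kp^s+1$ for all $s$. This is the pattern found for
$H$-Postnikov pieces in \cite[Corollary~5.3]{CS}.
\end{remark}

\begin{remark}
The conditions we obtain are necessary for the existence of a homology exponent,
and we do not claim that they are sufficient. Theorem~\ref{t:gaps} says nothing
about spaces of infinite complexity. We also do not know the best constants in
Theorems~\ref{t:main} and~\ref{t:gaps}. Our proof bounds the first one in terms
of the rank of a finite toral complex of type $n+1$, and it would be interesting
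to find the least such rank.
\end{remark}

\end{document}
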